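\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lema}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rm}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title[Variation operators for arbitrary nonnegative potentials]{Jump and variation inequalities for Schr\"odinger operators with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\LL=-\Delta+V$ with $0\le V\in L^1_{\rm loc}(\R^n)$. We prove that the sharp truncations of the vector $\nabla\LL^{-1/2}$ satisfy the $\rho$-variation inequality, $\rho>2$, and the endpoint jump inequality on $L^p$, $1<p\le2$, with constants independent of both $V$ and $n$. The corresponding weak type $(1,1)$ estimates hold with constants independent of $V$. For $p>2$ the variation operator is bounded on $L^p$ exactly when the Riesz transform is. We also treat the heat semigroup and commutators with $BMO$ functions.
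\end{abstract}

\section{Introduction and main results}

Let $n\ge1$ and $0\le V\in L^1_{\rm loc}(\R^n)$. We denote by
$$\LL=-\Delta+V$$
the self-adjoint operator associated with the form $\int(|\nabla u|^2+V|u|^2)$. Nothing else is assumed about $V$. The kernel $p_t$ of $e^{-t\LL}$ satisfies
$$0\le p_t(x,y)\le h_t(x-y),\qquad h_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}.$$

Shen \cite{Sh} studied the Riesz transform $R^\LL=\nabla\LL^{-1/2}$ for $n\ge3$ and $V$ in the reverse H\"older class $B_q$, $q\ge n/2$. He obtained pointwise estimates for its kernel and $L^p$-boundedness for $1<p<p_0$, where $1/p_0=(1/q-1/n)_+$. Auscher and Ben Ali \cite{AB} proved boundedness for $1<p\le2q$ when $V\in B_q$, $q>1$. For general $V$, the operator $R^\LL$ is of weak type $(1,1)$ and bounded on $L^p$, $1<p\le2$ (\cite{Si}, \cite{DOY}). These bounds are independent of $n$ and $V$, by results of Dziuba\'nski \cite{Dz} for $p>1$ and Ouhabaz \cite{Ou2} for $p=1$. All of them concern the untruncated operator.

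For a function $w$ on $(0,\infty)$, scalar or vector valued, put
$$\VV_\rho(w)=\sup_{t_0<\dots<t_J}\Big(\sum_{j=1}^J|w(t_j)-w(t_{j-1})|^\rho\Big)^{1/\rho}.$$
Let $N_\lambda(w)$ be the supremum of those $J$ for which there are $s_1<t_1\le s_2<\dots\le s_J<t_J$ with $|w(t_j)-w(s_j)|>\lambda$ for all $j$. For a family $X=\{X^t\}_{t>0}$ of functions on $\R^n$ these quantities are taken pointwise, and we write
$$J_p(X)=\sup_{\lambda>0}\|\lambda N_\lambda(X)^{1/2}\|_p,\qquad [X]_{p,\rho}=J_p(X)+\|\VV_\rho(X)\|_p .$$
We define $J_{1,\infty}(X)$ and $[X]_{1,\infty,\rho}$ in the same way with the $L^{1,\infty}$ quasinorm. Jump inequalities are the endpoint, at $\rho=2$, of variation inequalities (\cite{JSW}, \cite{MSZ1}).

Betancor, Fari\~na, Harboure and Rodr\'{\i}guez-Mesa \cite{BFHR} proved variation inequalities for $e^{-t\LL}$, for the truncations of $R^\LL$ and for those of its commutators, when $n\ge3$ and $V\in B_q$, $q\ge n/2$. Later work, such as \cite{TZ}, \cite{ABFR} and \cite{WW}, treats weights and other function spaces under the same hypothesis. Here we remove that hypothesis. We start with the semigroup.

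\begin{Th}\label{heat}
Let $\rho>2$ and $1<p<\infty$. Then
$$[e^{-t\LL}f]_{p,\rho}\le C_{p,\rho}\|f\|_p,\qquad [e^{-t\LL}f]_{1,\infty,\rho}\le C_{n,\rho}\|f\|_1 .$$
\end{Th}

What this adds is the jump endpoint. For the variation of general semigroups see Le Merdy and Xu \cite{LX} and Bui \cite{Bui}.

Our main result concerns the Riesz transform. Its kernel and its truncations are
$$K(x,y)=\int_0^\infty\nabla_xp_t(x,y)\frac{dt}{\sqrt{\pi t}},\qquad R^{\LL,\eps}f(x)=\int_{|x-y|>\eps}K(x,y)f(y)\,dy .$$
In general $K$ does not satisfy the Calder\'on--Zygmund size estimate, so the definition needs justification.

\begin{Prop}\label{pv}
If $f\in L^p(\R^n)$, $1\le p\le2$, then for almost every $x$ the integral $R^{\LL,\eps}f(x)$ converges absolutely for all $\eps>0$. If $f\in L^2(\R^n)$, then $R^{\LL,\eps}f\to R^\LL f$ in $L^2$ as $\eps\to0^+$.
\end{Prop}

\begin{Th}\label{riesz}
Let $\rho>2$.

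(i) If $1<p\le2$, then $[R^{\LL,\eps}f]_{p,\rho}\le C_{p,\rho}\|f\|_p$.

(ii) If $2<p<\infty$, then $f\mapsto\VV_\rho(R^{\LL,\eps}f)$ is bounded on $L^p$ if and only if $R^\LL$ is. In that case
$$[R^{\LL,\eps}f]_{p,\rho}\le C_{p,\rho}\big(1+\|R^\LL\|_{L^p\to L^p}\big)\|f\|_p .$$

(iii) $[R^{\LL,\eps}f]_{1,\infty,\rho}\le C_{n,\rho}\|f\|_1$.

The constants $C_{p,\rho}$ depend neither on $V$ nor on $n$.
\end{Th}

The same bounds follow for $\sup_\eps|R^{\LL,\eps}f|$, and the principal value exists almost everywhere. To our knowledge even these two consequences are new for general $V$. Together with Shen's theorem, Theorem \ref{riesz} contains \cite[Theorem 1.2]{BFHR}. Together with \cite{AB}, it gives the range $1<p\le2q$ for every $V\in B_q$, $q>1$. The range in (i) is optimal: for $n\ge3$ and each $p>2$ there is a potential for which $R^\LL$ is unbounded on $L^p$ \cite[Section 3]{Dz}. For $V=0$, dimension-free bounds were obtained by Gillespie and Torrea \cite{GT} for the variation of one component, and by Kucharski and Wr\'obel \cite{KW} for the maximal truncation of the vector.

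Finally, for $b\in BMO(\R^n)$ let
$$C_b^{\LL,\eps}f(x)=\int_{|x-y|>\eps}(b(x)-b(y))K(x,y)f(y)\,dy,$$
and let $p_*\ge2$ be the supremum of the exponents $p$ for which $R^\LL$ is bounded on $L^p$.

\begin{Th}\label{comm}
If $b\in BMO(\R^n)$, $\rho>2$ and $1<p<p_*$, then $f\mapsto\VV_\rho(C_b^{\LL,\eps}f)$ is bounded on $L^p(\R^n)$.
\end{Th}

For $V\in B_q$, \cite[Theorem 1.3]{BFHR} allows a larger class of symbols, defined through Shen's critical radius. Theorem \ref{comm} enlarges the class of potentials but does not recover those symbols.

Section 2 explains the method and contains the auxiliary results. Theorem \ref{heat} is proved in Section 3, Proposition \ref{pv} and Theorem \ref{riesz} in Section 4, and Theorem \ref{comm} in Section 5. Before Section 5, constants depend only on their subscripts, and never on $V$. We write $M$ for the Hardy--Littlewood maximal operator and $M_qf=(M|f|^q)^{1/q}$.

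\section{The method and auxiliary results}

The proofs in \cite{BFHR} cut the kernel at the critical radius and use Shen's pointwise estimates. Neither tool is available here. We use instead one positive operator, $W=I-(-\Delta)^{1/2}\LL^{-1/2}$, and bound the variation of the truncations by $\|f\|_p+\|W|f|\|_p$. The method of rotations reduces this bound to a statement about the Hilbert transform whose point of truncation has been displaced (Lemma \ref{line}).

We identify kernels with operators and write composition as a product. Put $\mu_u(z,y)=V(z)p_u(z,y)$. The Feynman--Kac formula gives Duhamel's formula and, after integration, a bound on the mass (see \cite[Section 2]{Dz}):
\begin{equation}\label{duh}
h_t-p_t=\int_0^th_{t-u}\,\mu_u\,du,\qquad \int_0^\infty\!\!\int_{\R^n}\mu_u(z,y)\,dz\,du\le1\quad\text{for a.e. }y .
\end{equation}
The Gaussian bound for $p_t$ also implies (\cite[Chapter 6]{Ou1})
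\begin{equation}\label{der}
|\partial_t^kp_t(x,y)|\le C_nt^{-k}h_{2t}(x-y),\qquad k=1,2 .
\end{equation}
Let $R=\nabla(-\Delta)^{-1/2}$ and define
$$W=\int_0^\infty\!\!\int_0^\infty m(s,u)\,h_s\mu_u\,ds\,du,\qquad m(s,u)=\frac1\pi\,\frac{\sqrt{u/s}}{s+u}.$$
The next lemma is due to Dziuba\'nski \cite{Dz}, after earlier work with Zienkiewicz. We prove it because we need this formula for the kernel.

\begin{Lema}\label{fact}
On $L^2$ we have $R^\LL=R(I-W)$ and $W=I-R^*R^\LL$. Moreover $\|W\|_{L^p\to L^p}\le2$ for $1\le p\le2$, and
$$\|W\|_{L^p\to L^p}\le1+C_p\|R^\LL\|_{L^p\to L^p},\qquad 1<p<\infty .$$
\end{Lema}

\begin{proof}
Since $\int_0^\infty m(s,u)\,ds=1$, \eqref{duh} shows that $W$ is a contraction on $L^1$. For $a>0$,
$$\int_0^\infty m(s,u)e^{-sa^2}ds=a\int_0^\infty\frac{e^{-sa^2}\,ds}{\sqrt{\pi(s+u)}},$$
both sides being equal to $e^{ua^2}\operatorname{erfc}(a\sqrt u)\le1$. Let $f\in L^1\cap L^2$. Taking Fourier transforms in \eqref{duh} and using Fubini's theorem we get, for $\zeta\ne0$,
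$$|\zeta|\int_0^\infty\widehat{e^{-t\LL}f}(\zeta)\frac{dt}{\sqrt{\pi t}}=\widehat f(\zeta)-\widehat{Wf}(\zeta).$$
The operator $U=(-\Delta)^{1/2}\LL^{-1/2}$ is a contraction on $L^2$, and $\LL$ is injective. By the spectral theorem, $(-\Delta)^{1/2}\int_\delta^{1/\delta}e^{-t\LL}f\,dt/\sqrt{\pi t}\to Uf$ in $L^2$ as $\delta\to0$. Hence $Uf=f-Wf$. As $W$ is positive, this extends to $L^2$ and $\|W\|_{L^2\to L^2}\le2$. Interpolation gives the case $1\le p\le2$. The remaining assertions follow from $R^\LL=RU$, $R^*R=I$ and Stein's dimension-free $L^{p'}$ bound for $R$ \cite{St}.
\end{proof}

By \eqref{duh}, the kernel $K$ is given by
\begin{equation}\label{K}
K(x,y)=R(x-y)-\int_0^\infty\!\!\int_0^\infty\big((\nabla h_s)\mu_u\big)(x,y)\frac{ds\,du}{\sqrt{\pi(s+u)}},
\end{equation}
where $R(x)$ is the kernel of $R$. Let $Z$ be the contribution to $K$ of the region $s<u$, and let $S=K-Z$. Applying \eqref{duh} at time $t/2$ we see that
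\begin{equation}\label{S}
S=\int_0^\infty(\nabla h_{t/2})\,p_{t/2}\,\frac{dt}{\sqrt{\pi t}} .
\end{equation}
The truncations of $S$ and $Z$ to $|x-y|>\eps$ are denoted by $S^\eps$ and $Z^\eps$.

\begin{Lema}\label{ker}
We have
\begin{gather}
\int_0^\infty\!\!\int_0^\infty\frac{(h_{2s}\mu_u)(x,y)}{\sqrt{s(s+u)}}\,ds\,du\le C_n\big(|x-y|^{-n}+W(x,y)\big),\label{abs}\\
|Z(x,y)|\le C_nW(x,y),\qquad |S(x,y)|+|x-y|\,|\nabla_xS(x,y)|\le C_n|x-y|^{-n}.\label{SZ}
\end{gather}
In particular \eqref{K} converges absolutely almost everywhere, and $\VV_1(Z^\eps f)\le C_nW|f|$.
\end{Lema}

\begin{proof}
For $s<u$ we have $(s(s+u))^{-1/2}\le Cm(2s,u)$, so this region contributes at most $CW$ to \eqref{abs}. For $s>u$ put $t=s+u$. Then $h_{2s}\le C_nh_{t+s}=C_nh_th_{t-u}$. By \eqref{duh} this region contributes at most $C_n\int_0^\infty h_{2t}(x-y)\,dt/t=C_n|x-y|^{-n}$. The other claims follow from \eqref{S}, $p_t\le h_t$ and $|\nabla^kh_s|\le C_ns^{-k/2}h_{2s}$, $k=1,2$.
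\end{proof}

We turn to variation norms. All our operator families are continuous in the parameter, so it suffices to estimate them uniformly over finite sets of parameters. We use freely that
$$N_\lambda(w_1+w_2)\le N_{\lambda/2}(w_1)+N_{\lambda/2}(w_2),\qquad \lambda N_\lambda(w)^{1/r}\le\VV_r(w).$$
Let $I_k=[2^k,2^{k+1})$ and $\|w\|_{r,k}=\sup_{I_k}|w|+\VV_r(w|_{I_k})$. Separating the increments that stay in one $I_k$ from the others, as in \cite{CJRW1}, gives
\begin{equation}\label{blocks}
\VV_2(w)^2\le C\sum_{k\in\mathbb Z}\|w\|_{2,k}^2,\qquad \|w\|_{2,k}^2\le C\,\|w\|_{1,k}\sup_{I_k}|w| .
\end{equation}
We need the following known results.

\begin{Th}\label{known}
Let $1<p<\infty$ and $\rho>2$.

(a) (\cite{CJRW1}, \cite{JSW}, \cite{MSZ2}) The family $H^\eps g(x)=\int_{|r|>\eps}g(x+r)\,dr/r$ on $\R$ satisfies $[H^\eps g]_{p,\rho}\le C_{p,\rho}\|g\|_p$.

(b) (\cite[Theorem 1.5]{MSZ1}) If $Q$ is a positive self-adjoint contraction of $L^1$ and $L^\infty$ on a $\sigma$-finite measure space, and $Q1=1$, then $J_p(\{Q^{2k}f\}_{k\ge0})\le C_p\|f\|_p$.

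(c) (\cite[Lemma 2.12]{MSZ1}) For every family $X$, $\|\VV_\rho(X)\|_{p,\infty}\le C_{p,\rho}J_p(X)$ and $\|\VV_\rho(X)\|_{1,\infty}\le C_\rho J_{1,\infty}(X)$.
\end{Th}

The next lemma is the key step. Here $\ell$ is a perturbation of $|r|$ of size at most $d$.

\begin{Lema}\label{line}
Let $(\Xi,d\xi)$ be a $\sigma$-finite measure space. Let $a=a(\xi)>0$, $d=d(\xi)\ge0$ and $\ell=\ell(r,\xi)$ be measurable, with
$$\big||r|-d\big|\le\ell\le|r|+d,\qquad r\in\R .$$
For $F$ measurable on $\R\times\Xi$ put
$$\Phi=\int_\Xi|F(\cdot,\xi)|\,d\xi,\qquad \Psi_j=\int_{\{a\in I_j\}}(1+d/a)^4|F(\cdot,\xi)|\,d\xi,$$
$$Y^\eps(x)=\int_\Xi\int_{|r|>a,\ \ell>\eps}F(x+r,\xi)\frac{dr}{r}\,d\xi .$$
If $1<p<\infty$, $\rho>2$ and $B=\|\Phi\|_p+\|(\sum_j\Psi_j^2)^{1/2}\|_p<\infty$, then $[Y^\eps]_{p,\rho}\le C_{p,\rho}B$.
\end{Lema}

\begin{proof}
Let $P_\delta(r)=\delta/(r^2+\delta^2)$. By duality with the maximal theorem, for every measurable $\delta:\Xi\to(0,\infty)$,
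\begin{equation}\label{dual}
\Big\|\int_\Xi\int_\R P_{\delta(\xi)}(r)|F(\cdot+r,\xi)|\,dr\,d\xi\Big\|_p\le C_p\|\Phi\|_p .
\end{equation}
Fix a smooth even $\phi\ge0$ of integral one, supported in $[-1/2,1/2]$. Put $\phi_a=a^{-1}\phi(\cdot/a)$ and $g(x)=\int_\Xi\int_\R\phi_a(r)F(x+r,\xi)\,dr\,d\xi$. By \eqref{dual}, $\|g\|_p\le C_p\|\Phi\|_p$. By Theorem \ref{known}(a) it suffices to prove that $\|\VV_2(Y^\eps-H^\eps g)\|_p\le C_pB$. This difference is the integral of $F(x+r,\xi)$ against
$$e(\eps,r)=\frac1r\chi_{\{|r|>a,\ \ell>\eps\}}-\int_{|r'|>\eps}\phi_a(r-r')\frac{dr'}{r'} .$$
Write $e=e_1+r^{-1}\chi_{\{|r|>a\}}\,c$, where
$$c(\eps,r)=\chi_{\{\ell>\eps\}}-\int_{|r'|>\eps}\phi_a(r-r')\,dr' .$$
For $|r|\le a$ we have
$$\VV_1(e_1(\cdot,r))\le\int_0^{2a}|\phi_a(r-r')-\phi_a(r+r')|\frac{dr'}{r'}\le\frac Ca .$$
For $|r|>a$ we have $\VV_1(e_1(\cdot,r))\le\int\phi_a(r-r')|1/r-1/r'|\,dr'\le Ca/r^2$. So $e_1$ is controlled by \eqref{dual}.

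Observe that $|c|\le1$, $\VV_1(c(\cdot,r))\le2$, and $c=0$ unless $||r|-\eps|\le\delta:=a+d$. Split $e-e_1=e_2+e_3$ according to whether $\eps<a/2$ or $\eps\ge a/2$. If $|r|>a>2\eps$, then $c=-\chi_{\{\ell\le\eps\}}$, which vanishes unless $||r|-d|<|r|/2$. Hence $e_2=0$ if $d=0$, and $\VV_1(e_2(\cdot,r))\le CP_d(r)$ otherwise. So \eqref{dual} controls $e_2$ too.

Let $E_j^\eps(x)$ be the integral of $e_3(\eps,r)F(x+r,\xi)$ over $r\in\R$ and $\{a\in I_j\}$. It vanishes for $\eps\in I_k$ unless $i:=k-j\ge-1$. Fix $1<q<\min(p,2)$. We split $\{a\in I_j\}$ into two parts.

On the part where $\delta\le2^{k-i/2-2}$, we have $2^{k-1}\le|r|\le2^{k+2}$. Its contribution has norm $\|\cdot\|_{1,k}$ at most $CM\Psi_j(x)$. For each $\eps$ the variable $r$ is confined to a set of measure $C2^{k-i/2}$, so by H\"older's inequality the supremum is at most $C2^{-i/2q'}M_q\Psi_j(x)$. By \eqref{blocks}, the norm $\|\cdot\|_{2,k}$ is at most $C2^{-i/4q'}M_q\Psi_j(x)$.

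On the other part, $\delta/a\ge2^{i/2-3}$ and $a<|r|\le2^{k+1}+\delta\le Ca(\delta/a)^2$. Therefore
$$|r|^{-1}\le CP_a(r)(\delta/a)^2\le C2^{-i}P_{2^j}(r)(1+d/a)^4,$$
and the contribution has norm $\|\cdot\|_{1,k}$ at most $C2^{-i}M\Psi_j(x)$.

By \eqref{blocks} and Young's inequality for sequences,
$$\VV_2\Big(\sum_jE_j\Big)^2\le C\sum_k\Big(\sum_{j\le k+1}2^{-(k-j)/4q'}M_q\Psi_j\Big)^2\le C_q\sum_j(M_q\Psi_j)^2 .$$
The Fefferman--Stein vector-valued maximal inequality completes the proof. The same estimates show that all the integrals converge absolutely for almost every $x$.
\end{proof}

From now on $\theta$ is uniformly distributed on the sphere of radius $\sqrt n$ in $\R^n$. The next lemma combines the argument of Duoandikoetxea and Rubio de Francia \cite{DR} with the stopping time splitting of \cite[Lemma 2.7]{MSZ1}.

\begin{Lema}\label{avg}
Let $X_\theta^\eps(x)$ be scalar valued, measurable in $(x,\theta)$ and integrable in $\theta$. For $1<p<\infty$ and $\rho>2$,
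$$\big[\E(\theta X_\theta^\eps)\big]_{p,\rho}\le C_{p,\rho}\sup_\theta\,[X_\theta^\eps]_{p,\rho}.$$
\end{Lema}

\begin{proof}
For a unit vector $e$, the moments of $e\cdot\theta$ are bounded independently of $n$, and $\E|e\cdot\theta|^2=1$. Hence $|\E(\theta Y)|\le C_q(\E|Y|^q)^{1/q}$ for $q>1$, with $C_2=1$. By Minkowski's inequality,
\begin{equation}\label{mink}
\big\|\VV_r(\E(\theta X_\theta))\big\|_P\le C_q\sup_\theta\|\VV_r(X_\theta)\|_P,\qquad 1<q\le\min(r,P).
\end{equation}
This settles the variation.

For the jumps choose $r<2$ with $q=r\min(p,2)/2>1$. Put $P=pr/2$, $J=\sup_\theta J_p(X_\theta)$ and $\eta=\lambda/4$. Let $\eps$ run increasingly through a finite set. Let $\widetilde X_\theta$ start at the first value of $X_\theta$ and be reset to the current value of $X_\theta$ whenever the two differ by more than $\eta$. Then $|\E(\theta(X_\theta-\widetilde X_\theta))|\le\eta$, so
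$$\lambda N_\lambda(\E(\theta X_\theta))^{1/r}\le2\,\VV_r(\E(\theta\widetilde X_\theta)).$$
There are at most $N_\eta(X_\theta)$ resets, and the increments of $\widetilde X_\theta$ are increments of $X_\theta$. Sorting them by size gives
$$\VV_r(\widetilde X_\theta)\le C\sum_{k\ge0}2^k\eta\,N_{2^k\eta}(X_\theta)^{1/r}.$$
The $L^P$ norm of the right side is at most $C\sum_k2^k\eta\,(J/2^k\eta)^{2/r}\le C_p\lambda(J/\lambda)^{2/r}$. By \eqref{mink}, $\|N_\lambda(\E(\theta X_\theta))^{1/2}\|_p^{2/r}\le C_p(J/\lambda)^{2/r}$, as required.
\end{proof}

At $p=1$ we use the Calder\'on--Zygmund decomposition of Duong and McIntosh \cite{DM}, in the compactly supported form of Sikora \cite{Si}. A cube $Q$ has centre $c_Q$ and side $r_Q$, and $Q^*=B(c_Q,6\sqrt n\,r_Q)$.

\begin{Lema}\label{cz}
Let $f\in L^1\cap L^2$ and $\alpha>0$. There are disjoint dyadic cubes $Q$ and a decomposition $f=g+\sum_Q\beta_Q$, with $\beta_Q=\LL u_Q$ and $\beta_Q,u_Q$ supported in $3Q$, such that
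$$\sum_Q|Q|\le\frac{\|f\|_1}\alpha,\qquad\|g\|_2^2\le C_n\alpha\|f\|_1,\qquad\|\beta_Q\|_1+r_Q^{-2}\|u_Q\|_1\le C_n\alpha|Q| .$$
\end{Lema}

\begin{proof}
Take the Calder\'on--Zygmund cubes of $f$ at height $\alpha$, and put $f_Q=f\chi_Q$. Let $\varphi$ be an even Schwartz function with $\varphi(0)=1$ and $\operatorname{supp}\widehat\varphi\subset[-1,1]$. Then $\psi(\tau)=(1-\varphi(\tau))/\tau^2$ is even and integrable, and $\operatorname{supp}\widehat\psi\subset[-1,1]$. With $r=r_Q$ define
$$\beta_Q=f_Q-\varphi(r\sqrt\LL)f_Q,\qquad u_Q=r^2\psi(r\sqrt\LL)f_Q .$$
Then $\beta_Q=\LL u_Q$. Both functions are supported in $3Q$, since $\cos(t\sqrt\LL)$ has propagation speed at most one \cite{Si}.

Let $G=(1+r^2\LL)^{-1}$, a contraction on $L^1$, and fix an integer $l>n/4$. The Gaussian bound shows that $G^l$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$ with norm at most $C_nr^{-n/2}$. Since $(1+\tau^2)^{2l}\varphi(\tau)$ is bounded, $|\varphi(r\sqrt\LL)f_Q|\le C_n\alpha\chi_{3Q}$. This bounds $\beta_Q$. It also bounds $g$, because $\|\sum\chi_{3Q}\|_2^2\le C_n\sum|Q|$ by duality with $M$. Finally,
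$$r^{-2}u_Q=\sum_{k=1}^lG^k\beta_Q+\psi(r\sqrt\LL)G^lf_Q .$$
Integrate over $3Q$, using the $L^1$ bound for the sum and the $L^2$ bound for the last term.
\end{proof}

\section{Variation and jumps of the heat semigroup}

\begin{proof}[\bf Proof of Theorem \ref{heat}]
We pass to a double cover. On $\R^n\times\{-1,1\}$ consider the kernels
$$\tfrac12\big(h_t(x-y)+\sigma\sigma'p_t(x,y)\big).$$
They are nonnegative, symmetric and of total mass one. They act as $e^{t\Delta}$ on functions even in $\sigma$, and as $e^{-t\LL}$ on functions odd in $\sigma$. Apply Theorem \ref{known}(b) to the kernel with $t=2^{-k}$ and the function $\sigma f(x)$, and let $k\to\infty$. This gives $J_p(e^{-t\LL}f)\le C_p\|f\|_p$. Theorem \ref{known}(c) and Marcinkiewicz interpolation give the bound for $\VV_\rho$.

Now let $f\in L^1\cap L^2$ and apply Lemma \ref{cz}. By \eqref{der}, for $x\notin Q^*$,
$$\VV_1(e^{-t\LL}\beta_Q)(x)\le\int_0^\infty|\LL^2e^{-t\LL}u_Q(x)|\,dt\le\frac{C_nr_Q^2\,\alpha|Q|}{|x-c_Q|^{n+2}} .$$
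The integral of this outside $Q^*$ is at most $C_n\alpha|Q|$. Together with the $L^2$ jump inequality for $g$ and Chebyshev's inequality, this gives
$$|\{\lambda N_\lambda(e^{-t\LL}f)^{1/2}>\alpha\}|\le C_n\|f\|_1/\alpha$$
for all $\lambda>0$. The estimate extends to $L^1$ by Fatou's lemma, since $N_\lambda$ is lower semicontinuous under pointwise convergence. Theorem \ref{known}(c) finishes the proof.
\end{proof}

\section{Variation and jumps of the Riesz transform}

\begin{proof}[\bf Proof of Proposition \ref{pv}]
By \eqref{SZ}, if $f\in L^p$, $1\le p<\infty$, the truncated integrals converge absolutely wherever $W|f|$ is finite. Lemma \ref{fact} then gives the first assertion.

Let $f\in L^2$. Denote by $S_\delta$ and $Z_\delta$ the parts of $S$ and $Z$ with $t=s+u>\delta$. Then
$$S_\delta f+Z_\delta f=\int_\delta^\infty\nabla e^{-t\LL}f\frac{dt}{\sqrt{\pi t}}\longrightarrow R^\LL f\quad\text{in }L^2,$$
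by the spectral theorem. By dominated convergence, $Z_\delta f$ and $Z^\eps f$ both tend to $Zf$ in $L^2$. It remains to show that $S^\eps f-S_{\eps^2}f\to0$. This operator has kernel
$$\int_0^\infty\big(\chi_{\{|x-y|>\eps\}}-\chi_{\{t>\eps^2\}}\big)\big((\nabla h_{t/2})p_{t/2}\big)(x,y)\frac{dt}{\sqrt{\pi t}} .$$
If $p_{t/2}$ is replaced by $h_{t/2}$, we get convolution with $\eps^{-n}k(\cdot/\eps)$, where $k$ is integrable and odd. This tends to zero strongly.

Put $D_t=h_t-p_t\ge0$. The error made in the replacement has $L^2$ norm at most $C_n\int_0^\infty\|T_{\tau,\eps}|f|\|_2\,d\tau/\tau$, where $T_{\tau,\eps}$ has kernel
$$\big|\chi_{\{|x-y|>\eps\}}-\chi_{\{\tau>1\}}\big|\,(h_{\tau\eps^2}D_{\tau\eps^2/2})(x,y).$$
For fixed $\tau$, $\|T_{\tau,\eps}|f|\|_2\le\|D_{\tau\eps^2/2}|f|\|_2\to0$. Since $D_t\le h_t$, we also have $\|T_{\tau,\eps}|f|\|_2\le C_n\min(\tau,\tau^{-1/2})\|f\|_2$. Dominated convergence concludes the proof.
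\end{proof}

In particular $K$ is the kernel of $R^\LL$ off the diagonal. When $V\in B_q$ it therefore coincides almost everywhere with the kernel used in \cite{Sh} and \cite{BFHR}.

\begin{Prop}\label{main}
Let $1<p<\infty$ and $\rho>2$. If $f$ and $W|f|$ belong to $L^p(\R^n)$, then
$$[R^{\LL,\eps}f]_{p,\rho}\le C_{p,\rho}\big(\|f\|_p+\|W|f|\|_p\big).$$
\end{Prop}

\begin{proof}
\emph{Step 1: rotations.} Write a standard Gaussian vector as $G=\nu\theta$, where $\nu=|G|/\sqrt n$ is independent of $\theta$. Then $\E\nu^2=1$, and all positive moments of $\nu$ are bounded uniformly in $n$. We have
$$\nabla h_\sigma*g(x)=(2\sigma)^{-1/2}\,\E\big(G\,g(x+\sqrt{2\sigma}\,G)\big).$$
The substitution $r=\nu\sqrt{2\sigma}$ and the symmetry of $\theta$ give, for $A\ge0$,
\begin{equation}\label{polar}
\int_0^\infty A(\sigma)\,\nabla h_\sigma*g(x)\,d\sigma=\E\Big(\theta\int_\R\kappa[A](r)\,g(x+r\theta)\,dr\Big),
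\end{equation}
whenever $\int A(\sigma)(|\nabla h_\sigma|*|g|)(x)\,d\sigma<\infty$. Here
$$\kappa[A](r)=\tfrac12\operatorname{sgn}(r)\,\E A\big(r^2/2\nu^2\big).$$
For $A(\sigma)=(\pi\sigma)^{-1/2}$ we get $\kappa[A](r)=c_n/r$, with $c_n=\E\nu/\sqrt{2\pi}\le1$.

In \eqref{K} rename $s$ as $\tau$ and insert
$$\nabla h_\tau=\frac1{\min(\tau,u)}\int_0^{\min(\tau,u)}(\nabla h_{\tau-s})\,h_s\,ds .$$
The same average of $|\nabla h_{\tau-s}|h_s$ is at most $C_n\tau^{-1/2}h_{2\tau}$, so \eqref{abs} justifies the changes in the order of integration below. With $\sigma=\tau-s$ we obtain
$$K=R-\iint_{0<s<u}\int_0^\infty A_{s,u}(\sigma)(\nabla h_\sigma)\,h_s\mu_u\,d\sigma\,\frac{ds\,du}u,$$
where
$$A_{s,u}(\sigma)=\frac{u}{\min(\sigma+s,u)\sqrt{\pi(\sigma+s+u)}} .$$
Let $\Xi=\{\xi=(s,u,v):0<s<u,\ v\in\R^n\}$, with $d\xi=u^{-1}ds\,du\,dv$. Put
$$F(z,\xi)=(h_s\mu_u)(z,z+v)f(z+v),\quad a=\sqrt{s+u},\quad d=\frac{|v|}{\sqrt n},\quad \ell=\frac{|r\theta+v|}{\sqrt n}.$$
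Apply \eqref{polar} in the variable $z$ and write $y=z+v$. This gives $R^{\LL,\sqrt n\eps}f=\E(\theta X_\theta^\eps)$, where
\begin{equation}\label{X}
X^\eps_\theta(x)=c_n\int_{|r|>\eps}f(x+r\theta)\frac{dr}r-\int_\Xi\int_{\ell>\eps}\kappa[A_{s,u}](r)F(x+r\theta,\xi)\,dr\,d\xi .
\end{equation}
By Lemma \ref{avg} it suffices to bound $[X_\theta^\eps]_{p,\rho}$ for each fixed $\theta$. We apply one-dimensional estimates on the lines parallel to $\theta$ and integrate over these lines. The first term of \eqref{X} is covered by Theorem \ref{known}(a).

\emph{Step 2: the one-dimensional kernel.} We claim that
\begin{equation}\label{kappa}
\Big|\kappa[A_{s,u}](r)-\frac{c_n}r\chi_{\{|r|>a\}}\Big|\le C\Big(\sqrt{u/s}\,P_{\sqrt s}(r)+P_a(r)\Big).
\end{equation}
Indeed, $A_{s,u}(\sigma)=(\pi(\sigma+a^2))^{-1/2}+A'(\sigma)$ with $0\le A'(\sigma)\le\sqrt u/(\sigma+s)$. Thus
$$|\kappa[A'](r)|\le\frac{\sqrt u\ \E\max(1,2\nu^2)}{r^2+s}\le3\sqrt{u/s}\,P_{\sqrt s}(r).$$
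The main part of $A_{s,u}$ contributes at most $1/a$ when $|r|\le a$. When $|r|>a$, use $0\le\sigma^{-1/2}-(\sigma+a^2)^{-1/2}\le a/\sigma$ to see that its contribution differs from $c_n/r$ by at most $Ca/r^2$. This proves \eqref{kappa}.

For $s<u$ we have $(su)^{-1/2}\le2\pi m(s,u)$. Hence
\begin{equation}\label{Phi}
\Phi(z):=\int_\Xi|F(z,\xi)|\,d\xi\le\int_\Xi\sqrt{u/s}\,|F(z,\xi)|\,d\xi\le2\pi W|f|(z).
\end{equation}
By \eqref{dual}, replacing $\kappa[A_{s,u}]$ by $c_nr^{-1}\chi_{\{|r|>a\}}$ in \eqref{X} produces an error whose $\VV_1$ norm has $L^p$ norm at most $C_p\|W|f|\|_p$.

\emph{Step 3: the displacement.} What remains is $c_n$ times a family $Y^\eps$ as in Lemma \ref{line}. The condition on $\ell$ there is the triangle inequality. By the Cauchy--Schwarz inequality,
$$\sum_j\Psi_j^2\le\Phi\,\sup_j\Gamma_j,\qquad\Gamma_j(z)=\int_{\{a\in I_j\}}(1+d/a)^8|F(z,\xi)|\,d\xi .$$
Put $t=s+u$, so that $t/2<u<t$. By \eqref{duh}, $\int_{t/2}^th_{t-u}\mu_u\,du\le h_t$. Therefore
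\begin{align*}
\Gamma_j(z)&\le2\int_{4^j}^{4^{j+1}}\!\!\int_{\R^n}\Big(1+\frac{|v|}{\sqrt{nt}}\Big)^8h_t(v)|f(z+v)|\,dv\,\frac{dt}t\\
&=2\,\E\Big((1+\sqrt2\,\nu)^8\int_{4^j}^{4^{j+1}}|f(z+\sqrt{2t}\,G)|\frac{dt}t\Big)\le C\,\E\big((1+\nu)^8M_Gf(z)\big),
\end{align*}
where $M_G$ is the one-dimensional maximal operator in the direction of $G$. It follows that $\|\sup_j\Gamma_j\|_p\le C_p\|f\|_p$. With \eqref{Phi} this gives
$$\Big\|\Big(\sum_j\Psi_j^2\Big)^{1/2}\Big\|_p\le C_p\big(\|f\|_p+\|W|f|\|_p\big),$$
and Lemma \ref{line} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{riesz}]
Part (i) and the estimate in (ii) follow from Proposition \ref{main} and Lemma \ref{fact}. For the converse in (ii), let $f\in L^2\cap L^p$. Then $R^{\LL,\eps}f(x)\to0$ as $\eps\to\infty$, so Proposition \ref{pv} gives $|R^\LL f|\le\VV_\rho(R^{\LL,\eps}f)$ almost everywhere.

We prove (iii). Since $\VV_1(Z^\eps f)\le C_nW|f|$ and $W$ is bounded on $L^1$, it suffices to treat $S^\eps$. As in Section 3, it is enough to estimate $J_{1,\infty}(S^\eps f)$ for $f\in L^1\cap L^2$. By (i) and the $L^2$ bound for $W$, we have $J_2(S^\eps g)\le C_n\|g\|_2$. Apply Lemma \ref{cz}. The function $g$ and the set $\Omega=\bigcup Q^*$ give acceptable contributions. It remains to show that
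\begin{equation}\label{bad}
\Big|\Big\{x\notin\Omega:\VV_2\Big(\sum_QS^\eps\beta_Q\Big)(x)>\alpha\Big\}\Big|\le C_n\sum_Q|Q| .
\end{equation}
For $x\notin\Omega$ write $S^\eps\beta_Q(x)=\chi_{\{|x-c_Q|>\eps\}}S\beta_Q(x)+B_Q^\eps(x)$, where
$$B_Q^\eps(x)=\int\big(\chi_{\{|x-y|>\eps\}}-\chi_{\{|x-c_Q|>\eps\}}\big)S(x,y)\beta_Q(y)\,dy .$$
The first term has $\VV_1$ norm $|S\beta_Q(x)|$. Since $\beta_Q=\LL u_Q$, \eqref{S} and \eqref{der} give
$$|S\beta_Q(x)|\le C_n\int_0^\infty t^{-2}\,h_{2t}*|u_Q|(x)\,dt\le\frac{C_nr_Q^2\,\alpha|Q|}{|x-c_Q|^{n+2}} .$$
Integrating outside $Q^*$ and summing over $Q$, we see that these terms satisfy \eqref{bad}.

The boundary terms are handled as in \cite{CJRW2}. We have $B_Q^\eps(x)=0$ unless
$$\big||x-c_Q|-\eps\big|\le\tfrac32\sqrt n\,r_Q\le\tfrac14|x-c_Q| .$$
For $\eps\in I_k$ this forces $r_Q\le2^k$ and $2^{k-1}\le|x-c_Q|\le2^{k+2}$. Let $B_j=\sum_{r_Q=2^j}B_Q$, $j\le k$. By \eqref{SZ},
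$$\|B_j(x)\|_{1,k}\le C_n\,a_{j,k}(x),\qquad a_{j,k}(x)=\alpha\,2^{-kn}\sum_{r_Q=2^j,\ |x-c_Q|\le2^{k+2}}|Q| .$$
For a fixed $\eps\in I_k$, the cubes that contribute are disjoint and lie in a shell of measure at most $C_n2^j2^{k(n-1)}$. Hence $\sup_{I_k}|B_j(x)|\le C_n\alpha2^{j-k}$. By \eqref{blocks} and the Cauchy--Schwarz inequality,
$$\VV_2\Big(\sum_QB_Q\Big)^2\le C_n\sum_k\Big(\sum_{j\le k}\big(\alpha2^{j-k}a_{j,k}\big)^{1/2}\Big)^2\le C_n\alpha\sum_k\sum_{j\le k}2^{(j-k)/2}a_{j,k}.$$
Since $\int a_{j,k}\le C_n\alpha\sum_{r_Q=2^j}|Q|$, the right side has integral at most $C_n\alpha^2\sum|Q|$. Chebyshev's inequality gives \eqref{bad}.
\end{proof}

\section{Variation of the commutators}

In this section constants may depend on all the fixed data. We first adapt the sharp function argument of \cite{GT} and \cite[Section 2]{BFHR}. It requires regularity of the kernel only in $x$.

\begin{Prop}\label{weight}
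Let $\rho>2$, $1<p<\infty$ and $\omega\in A_p$. Then $Tf=\VV_\rho(S^\eps f)$ is bounded on $L^p(\omega)$, uniformly for weights with bounded $A_p$ characteristic.
\end{Prop}

\begin{proof}
Choose $1<q<\min(p,2)$ with $\omega\in A_{p/q}$. By Theorem \ref{riesz} and Lemmas \ref{fact} and \ref{ker}, $T$ is bounded on $L^q$ and on $L^2$. Let $f$ be bounded with compact support. For $B=B(x_0,r)$ put $f_1=f\chi_{4B}$ and $f_2=f-f_1$. The mean of $Tf_1$ on $B$ is at most $CM_qf(x_0)$. For $x\in B$,
\begin{align*}
S^\eps f_2(x)-S^\eps f_2(x_0)&=\int_{|x-y|>\eps}\big(S(x,y)-S(x_0,y)\big)f_2(y)\,dy\\
&\quad+\int\big(\chi_{\{|x-y|>\eps\}}-\chi_{\{|x_0-y|>\eps\}}\big)S(x_0,y)f_2(y)\,dy .
\end{align*}
By \eqref{SZ}, the first term has $\VV_1$ norm at most $CMf(x_0)$. In the second term the integrand vanishes unless $||x_0-y|-\eps|\le r$, and so unless $\eps\ge3r$. Its norm $\|\cdot\|_{1,k}$ is at most $CMf(x_0)$, and its supremum on $I_k$ is at most $C(r2^{-k})^{1/q'}M_qf(x_0)$. By \eqref{blocks}, its $\VV_2$ norm is at most $CM_qf(x_0)$. We conclude that $(Tf)^\#\le CM_qf$.

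The unweighted sharp function inequality now gives $Tf\in L^s$ for all $2\le s<\infty$. Also $Tf(x)=O(|x|^{-n})$ at infinity, so $Tf\in L^p(\omega)$. The weighted sharp function inequality then yields $\|Tf\|_{L^p(\omega)}\le C\|f\|_{L^p(\omega)}$. Fatou's lemma extends this to all $f\in L^p(\omega)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{comm}]
We may assume that $b$ is real. By the John--Nirenberg inequality, $e^{\tau b}$ belongs to any prescribed Muckenhoupt class $A_q$, $q>1$, and to any prescribed reverse H\"older class, uniformly for $|\tau|$ small. We split $K=S+Z$.

For $S$ we use the conjugation argument of \cite{CRW}. If $f$ is bounded with compact support and $\tau>0$ is small, then
$$\int_{|x-y|>\eps}(b(x)-b(y))S(x,y)f(y)\,dy=\frac1{2\pi i}\oint_{|z|=\tau}e^{zb(x)}S^\eps(e^{-zb}f)(x)\frac{dz}{z^2}.$$
Minkowski's inequality and Proposition \ref{weight}, with $\omega=e^{p\operatorname{Re}(z)b}$, bound the $L^p$ norm of the variation by $C\|f\|_p$. The estimate extends to $L^p$ by Fatou's lemma.

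The $\VV_1$ norm of the part coming from $Z$ is at most
\begin{equation}\label{Wb}
C\int|b(x)-b(y)|\,W(x,y)|f(y)|\,dy .
\end{equation}
Song and Yan \cite{SY} proved that, for every $0\le V\in L^1_{\rm loc}$, the operator $R^\LL$ is bounded on $L^q(\omega)$ if $1<q<2$ and $\omega\in A_q\cap RH_{(2/q)'}$. Fix $1<q<\min(p,2)$. Since $W=I-R^*R^\LL$, the operator $W$ is bounded on $L^q(e^{\pm\tau b})$ for some $\tau>0$. By Lemma \ref{fact} it is also bounded on $L^{p_1}$ for some $p_1>p$. Interpolation with change of measure shows that $W$ is bounded on $L^p(e^{\pm p\delta b})$ for some $\delta>0$. In other words, the kernels $e^{\pm\delta(b(x)-b(y))}W(x,y)$ define bounded operators on $L^p$. As $\delta|t|\le e^{\delta t}+e^{-\delta t}$, the operator \eqref{Wb} is bounded on $L^p$.
\end{proof}

\begin{Rm}
Proposition \ref{weight}, \eqref{SZ} and $W=I-R^*R^\LL$ give a weighted form of Theorem \ref{riesz}(ii). For $1<p<\infty$, $\rho>2$ and $\omega\in A_p$, the operator $\VV_\rho(R^{\LL,\eps})$ is bounded on $L^p(\omega)$ if and only if $R^\LL$ is.
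\end{Rm}

\begin{Rm}
Our weak type constants depend on $n$. For the untruncated Riesz transform they can be taken independent of $n$, by \cite{OSS} when $V=0$ and by \cite{Ou2} in general. We have not been able to decide whether the same is true of Theorem \ref{riesz}(iii), even for $V=0$.
\end{Rm}

\begin{thebibliography}{99}

\bibitem{ABFR} V. Almeida, J. J. Betancor, J. C. Fari\~na and L. Rodr\'{\i}guez-Mesa, \emph{Variation and oscillation operators on weighted Morrey--Campanato spaces in the Schr\"odinger setting}, Rev. Un. Mat. Argentina 66 (2023), 1--34.

\bibitem{AB} P. Auscher and B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier 57 (2007), 1975--2013.

\bibitem{BFHR} J. J. Betancor, J. C. Fari\~na, E. Harboure and L. Rodr\'{\i}guez-Mesa, \emph{$L^p$-boundedness properties of variation operators in the Schr\"odinger setting}, arXiv:1010.3117.

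\bibitem{Bui} T. A. Bui, \emph{Boundedness of variation operators and oscillation operators for certain semigroups}, Nonlinear Anal. 106 (2014), 124--137.

\bibitem{CJRW1} J. T. Campbell, R. L. Jones, K. Reinhold and M. Wierdl, \emph{Oscillation and variation for the Hilbert transform}, Duke Math. J. 105 (2000), 59--83.

\bibitem{CJRW2} J. T. Campbell, R. L. Jones, K. Reinhold and M. Wierdl, \emph{Oscillation and variation for singular integrals in higher dimensions}, Trans. Amer. Math. Soc. 355 (2003), 2115--2137.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Estimations ind\'ependantes de la dimension pour les transform\'ees de Riesz}, C. R. Acad. Sci. Paris 300 (1985), 193--196.

\bibitem{DM} X. T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15 (1999), 233--265.

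\bibitem{DOY} X. T. Duong, E. M. Ouhabaz and L. Yan, \emph{Endpoint estimates for Riesz transforms of magnetic Schr\"odinger operators}, Ark. Mat. 44 (2006), 261--275.

\bibitem{Dz} J. Dziuba\'nski, \emph{On dimension-free and potential-free estimates for Riesz transforms associated with Schr\"odinger operators}, arXiv:2412.19922.

\bibitem{GT} T. A. Gillespie and J. L. Torrea, \emph{Dimension free estimates for the oscillation of Riesz transforms}, Israel J. Math. 141 (2004), 125--144.

\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008), 6711--6742.

\bibitem{KW} M. Kucharski and B. Wr\'obel, \emph{A dimension-free estimate on $L^2$ for the maximal Riesz transform in terms of the Riesz transform}, Math. Ann. 386 (2023), 1017--1039.

\bibitem{LX} C. Le Merdy and Q. Xu, \emph{Strong $q$-variation inequalities for analytic semigroups}, Ann. Inst. Fourier 62 (2012), 2069--2097.

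\bibitem{MSZ1} M. Mirek, E. M. Stein and P. Zorin-Kranich, \emph{Jump inequalities via real interpolation}, Math. Ann. 376 (2020), 797--819.

\bibitem{MSZ2} M. Mirek, E. M. Stein and P. Zorin-Kranich, \emph{A bootstrapping approach to jump inequalities and their applications}, Anal. PDE 13 (2020), 527--558.

\bibitem{Ou1} E. M. Ouhabaz, \emph{Analysis of heat equations on domains}, Princeton University Press, 2005.

\bibitem{Ou2} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}, arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Sh} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

\bibitem{Si} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004), 643--662.

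\bibitem{SY} L. Song and L. Yan, \emph{Riesz transforms associated to Schr\"odinger operators on weighted Hardy spaces}, J. Funct. Anal. 259 (2010), 1466--1490.

\bibitem{St} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. 9 (1983), 71--73.

\bibitem{TZ} L. Tang and Q. Zhang, \emph{Variation operators for semigroups and Riesz transforms acting on weighted $L^p$ and $BMO$ spaces in the Schr\"odinger setting}, Rev. Mat. Complut. 29 (2016), 559--621.

\bibitem{WW} Y. Wen and H. Wu, \emph{Weighted variational inequalities for heat semigroups associated with Schr\"odinger operators related to critical radius functions}, arXiv:2502.05862.

\end{thebibliography}

\end{document}
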